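# Complete integrability of N-coupled Liénard type oscillators with an arbitrary coupling matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known integrable system of $N$ coupled modified Emden equations has a coupling matrix with identical rows. We allow an arbitrary matrix. For almost all frequencies, every such system is completely integrable near equilibrium, is Hamiltonian, and oscillates with amplitude independent frequencies. We then determine when the restriction on the frequencies can be removed. Two oscillators are integrable for all irrational frequency ratios exactly when the matrix is triangular or has identical rows. For every other matrix, integrability fails on a residual set of frequencies. For $N$ mutually coupled oscillators, only direct sums of the known system are integrable for all nonresonant frequencies. The proof uses congruences modulo primes for resonant terms of arbitrarily high order.

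## 1. Introduction

The modified Emden equation (MEE) with a linear restoring force,
$$\ddot x+3kx\dot x+k^2x^3+\omega^2x=0,\tag{1}$$
has oscillations whose frequency does not depend on the amplitude [1]. Gladwin Pradeep, Chandrasekar, Senthilvelan and Lakshmanan [2] found an $N$-coupled version of it. Their system is the case $f_1=\dots=f_N=\sum_l k_lx_l$ of
$$\ddot x_j+2f_j\dot x_j+\dot f_jx_j+f_j^2x_j+\omega_j^2x_j=0,\qquad \omega_j>0,\quad j=1,\dots,N.\tag{2}$$
They obtained $2N$ integrals and a transformation to uncoupled harmonic oscillators, and asked whether other couplings of MEEs are integrable.

We study this question for the general linear coupling
$$f_j=\sum_l k_{jl}x_l,\qquad K=(k_{jl})\in\mathbb R^{N\times N},\tag{3}$$
which has $N^2$ parameters in place of $N$. We call (2) *integrable* if it has $N$ functionally independent, time-independent analytic integrals near $x=\dot x=0$.

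Put $\Omega_n=\min\{|m\cdot\omega|:m\in\mathbb Z^N,\ 0<|m|\le 2^n\}$. The vector $\omega$ is *nonresonant* if all $\Omega_n$ are positive. It is a *Bruno vector* if also $\sum 2^{-n}\log(1/\Omega_n)<\infty$. Almost every $\omega$ is a Bruno vector.

**Theorem 1.** *Let the $f_j(x)$ be analytic and odd, for instance (3) with any $K$, and let $\omega$ be a Bruno vector. Then (2) is integrable. Near the origin it is analytically equivalent to $N$ uncoupled harmonic oscillators. It has $N$ time-independent and $N$ time-dependent integrals, and all its small solutions are quasiperiodic with frequencies $\omega_j$.*

The next two theorems concern (3). A set is *meagre* if it is a countable union of nowhere dense sets. A $2\times2$ matrix is *special* if it is triangular or has identical rows.

**Theorem 2.** *Let $N=2$.*

1. *If $K$ is special, then (2) is integrable whenever $\omega_2/\omega_1$ is irrational.*
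2. *If $K$ is not special, the frequencies for which (2) is integrable form a meagre set.*

**Theorem 3.** *Let $N$ be arbitrary and let the coupling be mutual, that is, $k_{jl}\ne0$ if and only if $k_{lj}\neq0$. Suppose that, after renumbering, $K$ is block diagonal and each block has identical rows. Then (2) is integrable for every nonresonant $\omega$. For every other mutual $K$, it is integrable only for a meagre set of $\omega$.*

Section 2 recalls earlier work and gives a criterion for integrability. Section 3 treats the integrable cases. Section 4, the main part, analyses the resonances of two oscillators, and Section 5 passes to $N$ oscillators. Section 6 gives the integrals and the Hamiltonian, and Section 7 concludes. The resonant coefficients needed in Section 4 are computed in Appendix A.

## 2. Generalizations of the coupled MEE

System (2) arises from $\ddot U_j+\omega_j^2U_j=0$ through the nonlocal substitution $U_j=x_j\exp\int f_j\,dt$. In [3] it was observed that (3) leads to time-dependent Lotka–Volterra equations, and cases with a common nonlinear kernel were solved. In [4], $2N-1$ integrals were found when all $f_j$ coincide. The last integral was obtained for homogeneous sums of powers, and other nonlinearities were left open.

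For $N=2$, the complexified system contains a planar Lotka–Volterra saddle. Such saddles were studied, with the eigenvalue ratio as a parameter, in [5, 6]. Our obstructions lie in a three-dimensional invariant subspace containing that plane.

Put $v_j=\dot x_j+f_jx_j$. Then (2) reads
$$\dot x_j=v_j-f_jx_j,\qquad \dot v_j=-\omega_j^2x_j-f_jv_j.\tag{4}$$
In the variables $u_j^\pm=(\mathrm ix_j\pm v_j/\omega_j)/2$ and the time $\mathrm it$, this is the vector field
$$\mathcal V=S+\sum_jF_j(u^++u^-)\,\mathcal E_j,\qquad S=\sum_j\omega_jS_j.\tag{5}$$
Here $F_j(w)=\mathrm if_j(-\mathrm iw)$ and
$$S_j=u_j^+\partial_{u_j^+}-u_j^-\partial_{u_j^-},\qquad \mathcal E_j=u_j^+\partial_{u_j^+}+u_j^-\partial_{u_j^-}.$$
For (3) we have $F_j=f_j$. The *weight* of a monomial is its eigenvalue under $S$.

**Lemma 1.** *If the $f_j$ are odd and $\omega$ is nonresonant, a formal substitution $u_j^\pm=\xi_j^\pm e^{H_j(\xi)}$, with $H_j(0)=0$, transforms $\mathcal V$ into $S$.*

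*Proof.* This is the usual reversibility argument. We must solve
$$SH_j=F_j\big((\xi_1^++\xi_1^-)e^{H_1},\dots,(\xi_N^++\xi_N^-)e^{H_N}\big).$$
The involution $(\xi^+,\xi^-)\mapsto(-\xi^-,-\xi^+)$ reverses weights. Suppose $H$ is invariant under it up to degree $d-1$. Then the degree $d$ part of the right side changes sign under it. The monomials of weight zero are products of the $\xi_l^+\xi_l^-$. They are invariant, so they do not occur in this part. Dividing each monomial by its weight gives an invariant degree $d$ part of $H$. ∎

**Proposition 2.** *For odd $f_j$ and nonresonant $\omega$, the following are equivalent.*

- *(a) System (2) is integrable.*
- *(b) $\mathcal V$ is analytically linearizable at the origin.*
- *(c) There are real analytic functions $G_j(x,v)$ near the origin such that, along (4),*
$$\dot G_j=f_j,\qquad G_j(0)=0.\tag{6}$$

*Proof.* (c)⇒(a). The functions $e^{2G_j}(v_j^2+\omega_j^2x_j^2)$ are independent integrals.

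(b)⇒(c). Let $\zeta_j=u_j^++\cdots$ be analytic with $\mathcal V\zeta_j=\omega_j\zeta_j$. By Lemma 1 and nonresonance, $\zeta_j$ is divisible by $\xi_j^+$, and hence by $u_j^+$. Take $G_j=\operatorname{Re}\log(\zeta_j/u_j^+)$.

(a)⇒(b). We follow the torus action approach of Zung [7]. The substitution of Lemma 1 carries $S_j$ to a formal field $T_j=S_j+\sum_lg_{jl}\mathcal E_l$, and $\mathcal V=\sum\omega_jT_j$.

Independent integrals $J_1,\dots,J_N$ are series in the $\xi_l^+\xi_l^-$, so $T_jJ_r=0$. The fields $T_j,\mathcal E_l$ form a basis over the field of fractions. Hence $\det(\mathcal E_lJ_r)\not\equiv0$. By Cramer's rule, each formal series $g_{jl}$ is a quotient of convergent series, and therefore converges.

The $T_j$ commute and satisfy $\exp(2\pi\mathrm iT_j)=\mathrm{id}$, so they generate an analytic torus action. Averaging linearizes this action (Bochner's theorem), and with it $\mathcal V$. ∎

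**Lemma 3.** *Fix $K$. If (6) has no analytic solution for a dense set of $\omega$, then (2) is integrable only for a meagre set of $\omega$.*

*Proof.* Let $B_C$ be the set of $\omega$ for which (6) has a solution whose Taylor coefficients of degree $d$ are bounded by $C^d$. A diagonal subsequence argument shows that $B_C$ is closed. By hypothesis it has no interior. Every integrable $\omega$ is resonant or lies in $B_C$ for some integer $C$. ∎

## 3. The dynamics

### 3.1 Quasiperiodic oscillations for Bruno frequencies

Bruno's theorem [8] states that a formally linearizable analytic vector field with diagonal linear part is analytically linearizable, provided the nonzero integer combinations of its eigenvalues satisfy the summability condition of Section 1. Resonances among the eigenvalues are allowed.

The eigenvalues of $\mathcal V$ are $\pm\omega_j$. By Lemma 1, condition (b) of Proposition 2 holds for every Bruno vector. Thus (6) is solvable and (2) is integrable. The remaining assertions of Theorem 1 are read off in Section 6.

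### 3.2 Couplings without small divisors

If all rows of $K$ equal $(k_1,\dots,k_N)$, then (6) is solved, as in [2], by
$$G_j=-\log\Big(1+\sum_lk_lv_l/\omega_l^2\Big).\tag{7}$$

Now let $N=2$ and $k_{12}=0$. Expressions with $k_{11}$ or $k_{22}$ in a denominator are read as limits when that entry vanishes. The function $\rho_1=-k_{11}^{-1}\log(1+k_{11}v_1/\omega_1^2)$ satisfies $\dot\rho_1=x_1$. Therefore $z=(x_2-\mathrm iv_2/\omega_2)e^{k_{21}\rho_1}$ satisfies $\dot z=(\mathrm i\omega_2-k_{22}x_2)z$.

Solve
$$\dot\psi+\mathrm i\omega_2\psi=e^{-k_{21}\rho_1}$$
as a power series in the linearizing variables of the first oscillator. The divisors are $\omega_2+m\omega_1$ with $m\in\mathbb Z$. They are bounded away from zero if $\omega_2/\omega_1\notin\mathbb Z$, so $\psi$ converges.

Then $\Lambda=\operatorname{Re}(\psi z)$ satisfies $\dot\Lambda=x_2(1-k_{22}\Lambda)$. Hence $\rho_2=-k_{22}^{-1}\log(1-k_{22}\Lambda)$ satisfies $\dot\rho_2=x_2$, and $G=K\rho$ solves (6). The case $k_{21}=0$ is symmetric. This proves Theorem 2(1).

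## 4. Resonance analysis of the two-coupled system

Let $N=2$. By scaling, only the frequency ratio matters, so we take $(\omega_1,\omega_2)=(p,q)$ with coprime positive integers.

A solution of (6) gives a linearization $u_j^\pm\mapsto u_j^\pm e^{G_j}$ that preserves the coordinate hyperplanes. Call $q/p$ *obstructed* if the restriction of $\mathcal V$ to $u_1^-=0$, or to $u_2^-=0$, is not formally linearizable. At such a ratio (6) has no solution. By Lemma 3, Theorem 2(2) follows from the next statement.

**Proposition 4.** *If $K$ is not special, the obstructed ratios are dense in $(0,\infty)$.*

### 4.1 The normal form

On $u_1^-=0$ write $a=u_1^+$, $b=u_2^-$, $c=u_2^+$. These have weights $p,-q,q$, and
$$\mathcal V=S+aE_1+bE_2+cE_2,\qquad E_l=k_{1l}\mathcal E_1+k_{2l}\mathcal E_2.$$

A monomial $\alpha$ has bidegree $(m_1,m_2)=(\deg_a\alpha,\ \deg_b\alpha+\deg_c\alpha)$. It is *mixed* if $m_1,m_2\ge1$. For mixed $\alpha$ put
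$$\chi(\alpha)=\big(k_{11}(m_1-1)+k_{21}m_2,\ \ k_{12}m_1+k_{22}(m_2-1)\big),\qquad Z_\alpha=\alpha\,(\chi_2E_1-\chi_1E_2).$$
From $E_l\alpha=(\chi_l+k_{ll})\alpha$ one computes
$$\begin{gathered}[bE_2,aE_1]=Z_{ab},\qquad [bE_2,cE_2]=0,\\ [aE_1,Z_\alpha]=\chi_1(\alpha)Z_{a\alpha},\qquad [bE_2,Z_\alpha]=\chi_2(\alpha)Z_{b\alpha},\\ [Z_\alpha,Z_\beta]=\det\big(\chi(\beta),\chi(\alpha)\big)Z_{\alpha\beta},\end{gathered}\tag{8}$$
and the same relations with $b$ and $c$ interchanged. Thus $aE_1$, $bE_2$, $cE_2$ and the $Z_\alpha$ span a Lie algebra over $\mathbb Z[K]$, with one basis element for each of these monomials.

Set
$$\Delta=\det K,\qquad L_1=k_{11}(k_{22}-k_{12}),\qquad L_2=k_{22}(k_{21}-k_{11}).$$
Then
$$Z_\alpha=\alpha\big[(\Delta m_2-L_1)\mathcal E_1-(\Delta m_1+L_2)\mathcal E_2\big].$$
If $K$ is not special, then $\Delta,L_1,L_2$ are not all zero. So $Z_\alpha\neq0$ for all bidegrees with at most one exception.

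A term $\gamma Z$ of weight $w\ne0$ is *removed* by applying $\exp\operatorname{ad}(\gamma Z/w)$. This changes only terms whose monomials are multiples of that of $Z$. Removing terms in an order compatible with divisibility gives a normal form $S+\sum C_\alpha Z_\alpha$. Here $\alpha$ has weight zero and $C_\alpha\in\mathbb Q[K]$.

The sum commutes with $S$ and is nilpotent on jets. By uniqueness of the Jordan decomposition, the field is formally linearizable exactly when the sum vanishes.

For coprime $i,j\geq1$, put $c=0$ and give $a,b$ the weights $j,-i$. The first resonant monomial is then $a^ib^j$. Its coefficient does not depend on the order of removal, and we denote it by $A_{i,j}\in\mathbb Q[K]$.

For a prime $\ell$, write $\mathcal R=\mathbb Z_{(\ell)}[K]$, where $\mathbb Z_{(\ell)}$ consists of the rationals with denominator prime to $\ell$. The symbol $\doteq$ means congruence modulo $\ell$ up to a nonzero constant factor.

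**Lemma 5.** *The coefficients $A_{i,j}$ have the following properties.*

*(i) One has*
$$A_{1,j}=\pm\frac1{j!}\prod_{r=0}^{j-2}(k_{12}+rk_{22}),\qquad A_{i,1}=\pm\frac1{i!}\prod_{r=0}^{i-2}(k_{21}+rk_{11}).$$

*(ii) If $i+j=\ell$ is an odd prime, then*
$$A_{i,j}\doteq\prod_{r=1}^{i-1}\big(rk_{21}-(r-1)k_{11}\big)\prod_{r=1}^{j-1}\big(rk_{12}-(r-1)k_{22}\big).$$

*(iii) If $k_{11}=1$, $k_{21}=-n$ for a positive integer $n$, $k_{12}>0$ and $k_{22}\ge0$, then $A_{nj+1,j}\ne0$ for all $j\geq 1$.*

*(iv) Fix a non-special $K$ with algebraic integer entries. Let $i$ be large, $j=O(i)$ and $A_{i,j}\neq0$. Apart from $O(i^4)$ primes $\ell$, the number $A_{i,j}$ is a unit at every prime ideal above $\ell$.*

The proof is in Appendix A.

We shall repeatedly work modulo the monomials that do not divide a given monomial $M$. Suppose all exponents of $M$ are below $\ell$. Then the exponential series stop before their $\ell$th terms. Consequently, removing terms of weight prime to $\ell$ keeps all coefficients in $\mathcal R$, and their residues depend only on the weights modulo $\ell$. Multiplying all weights by $\sigma$ multiplies a coefficient of degree $d$ by $\sigma^{1-d}$.

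### 4.2 A congruence for resonant terms

The next lemma combines two resonant terms belonging to other frequency ratios into a resonant term at $q/p$.

**Lemma 6.** *Let $i,j,\mu,\nu\ge1$ and $s\ge0$ be integers such that $\ell=i\nu+j\mu$ is prime and $sj<\nu$. Put*
$$p=\nu-sj,\qquad q=\mu+si,\qquad \Psi=a^\mu b^\nu,\qquad Y=a^ic^j,\qquad M=\Psi Y^s.$$
*There is a normal form for the frequencies $(p,q)$ in which $\ell^sC_M\in\mathcal R$ and*
$$\ell^sC_M\doteq A_{\mu,\nu}\,A_{i,j}^{\,s}\prod_{r=0}^{s-1}d_r,\tag{9}$$
*where*
$$d_r=\Delta(i\nu-j\mu)+\mu L_1+\nu L_2+(r-1)(iL_1+jL_2).$$

*Proof.* Primality of $\ell$ makes each of the pairs $(i,j)$, $(\mu,\nu)$, $(p,q)$ coprime. The weights of $Y$ and $\Psi$ are $ip+jq=\ell$ and $\mu p-\nu q=-s\ell$. All exponents of $M=a^qb^\nu c^{sj}$ are below $\ell$. We work modulo the monomials not dividing $M$.

Consider a divisor $a^eb^fc^g$ of $M$, and put $n=f-g$. Its weight $ep-nq$ is divisible by $\ell$ exactly when $ej+ni$ is. Moreover,
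$$-\ell<-sij\le ej+ni\le\ell+sij<2\ell.$$
So the mixed divisors with weight divisible by $\ell$ are of two types:

- Type I: $(e,n)=r(i,-j)$ with $1\le r\le s$. The weight is $r\ell$.
- Type II: $(e,n)=(\mu,\nu)+r(i,-j)$ with $0\le r\le s$. The weight is $(r-s)\ell$.

First remove all terms of weight prime to $\ell$. This leaves $S+\sum\gamma_\alpha Z_\alpha$, with $\gamma_\alpha\in\mathcal R$ and $\alpha$ of type I or II.

No proper divisor of $Y$ or $\Psi$ is of either type. Modulo $\ell$, the weights of $(a,c)$ are proportional to $(j,-i)$, and those of $(a,b)$ to $(\nu,-\mu)$. Hence $\gamma_\Psi\doteq A_{\mu,\nu}$ and, if $s\ge1$, $\gamma_Y\doteq A_{i,j}$.

Next remove the remaining terms of nonzero weight, treating the $\gamma_\alpha$ as indeterminates. Then $C_M$ is a polynomial in them, and its terms correspond to factorizations of $M$ into monomials of types I and II. After division of the field by $\ell$, all nonzero weights are units of $\mathcal R$. A term with $h$ factors therefore has its coefficient in $\ell^{1-h}\mathcal R$.

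A factorization of $M$ has exactly one factor of type II, and its values of $r$ add up to $s$. Thus $h\le s+1$. In the case of equality, the type II factor has $r=0$ and so uses all $\nu$ letters $b$. The factorization is then $\Psi Y^s$.

Removing $Y$ first shows that this factorization contributes
$$\frac{\gamma_\Psi\gamma_Y^s}{s!\,\ell^s}\,(\operatorname{ad}Z_Y)^sZ_\Psi .$$
Finally, $\det\big(\chi(Y),\chi(\Psi Y^r)\big)=d_r$, so (8) gives (9). ∎

### 4.3 A sufficient condition for density

For $\mu=1$ we have $i\nu\equiv-j\pmod\ell$. Hence $i\,d_r\equiv D_r$, where
$$D_r=iL_1-jL_2-2ij\Delta+(r-1)\,i\,(iL_1+jL_2).\tag{10}$$

**Lemma 7.** *Let $K$ be non-special with algebraic entries, and suppose $k_{12}+rk_{22}\ne0$ for all integers $r\ge0$. Suppose there are coprime pairs $(i,j)$, with $i\to\infty$ and $j=O(i)$, such that $A_{i,j}\ne0$ and $D_r\neq0$ for all integers $r\ge0$. Then the obstructed ratios are dense.*

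*Proof.* After scaling, the entries are algebraic integers in a Galois number field of degree $g$. Fix $\lambda>0$, take one of the pairs with $i$ large, and put $Q=e^{\sqrt i}$.

The Siegel–Walfisz theorem [9] gives the prime number theorem in progressions uniformly for moduli up to $(\log Q)^2$. Thus there are $\gg Q/i^{3/2}$ primes $\ell\in(Q,2Q]$ with $\ell\equiv j\pmod i$. For each of them, put $\mu=1$ and $\nu=(\ell-j)/i$. Let $s$ be the integer nearest to $\lambda\nu/(i+\lambda j)$. Then $sj<\nu$, $s=O(Q/i^2)$, and $q/p\to\lambda$ as $i\to\infty$.

For $r=O(Q/i^2)$, the nonzero norm of $D_r$ is $O(Q^g)$. It therefore has boundedly many prime factors exceeding $Q$. So only $O(Q/i^2)$ of our primes divide one of these norms. Lemma 5(iv) excludes a further $O(i^4)$. We can thus choose $\ell$ so that $A_{i,j}$ and $d_0,\dots,d_{s-1}$ are units at every prime ideal above $\ell$.

It remains to find one such ideal at which $A_{1,\nu}$ is a unit. By Lemma 5(i), this is immediate if $k_{22}=0$. Otherwise put $\theta=k_{12}/k_{22}$, and fix an integer $d>0$ with $d\theta$ integral.

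Suppose every ideal above $\ell$ divides some $\theta+r$ with $0\le r<\ell/i$. Fix one ideal $\mathfrak l$. For each automorphism $\sigma$ we then have $\sigma\theta+r_\sigma\equiv0\pmod{\mathfrak l}$, with $0\le r_\sigma<\ell/i$. The integer
$$d\Big(\operatorname{Tr}\theta+\sum_\sigma r_\sigma\Big)$$
is divisible by $\ell$. For large $i$ its absolute value is less than $\ell$, so it is zero.

Hence $r_\sigma\le|\operatorname{Tr}\theta|$. Then $\ell$ divides the norm of one of finitely many fixed nonzero numbers $d(\theta+r)$. This is impossible for large $\ell$.

The right side of (9) is therefore nonzero modulo some prime ideal, and $C_M\ne0$. Since $q$ is large, also $Z_M\ne0$. So $q/p$ is obstructed. ∎

The condition on $D_r$ holds for all large $i$ if $L_2\ne0$. To see this, choose a $\mathbb Q$-linear functional $\phi$ that is integer valued on $\Delta,L_1,L_2$ and has $\phi(L_2)\neq0$. Then
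$$\phi(D_r)\equiv-j\phi(L_2)\not\equiv0\pmod i\qquad\text{for } i>|\phi(L_2)|.$$

### 4.4 Proof of Proposition 4

Fix an interval. The real matrices for which it contains no obstructed ratio form an algebraic set defined over $\mathbb Q$. Points with real algebraic coordinates are dense in such a set, by the Tarski–Seidenberg principle [10]. Being non-special is an open condition. It therefore suffices to treat matrices with algebraic entries.

We may interchange the oscillators. We may also multiply each column of $K$ by a nonzero factor, by rescaling $x_l$. Say that a column *terminates* if its off-diagonal entry is a negative integer multiple of its diagonal entry. Recall that $k_{12}k_{21}\ne0$.

**Case A: neither column terminates.** Use the pairs $(i,1)$. Lemma 5(i) gives $A_{i,1}\neq0$. Interchanging the oscillators replaces $(L_1,L_2)$ by $(-L_2,-L_1)$. So we may assume either $L_2\ne0$, or $L_1=L_2=0$. In the latter case $D_r=-2i\Delta\ne0$. Lemma 7 applies.

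**Case B: exactly one column terminates.** We may take $k_{11}=1$ and $k_{21}=-n$, with $n$ a positive integer. We may also take $(k_{12},k_{22})$ to be $(1,0)$ or $(\theta,1)$.

If it is $(1,0)$, use the pairs $(nj+1,j)$ of Lemma 5(iii). Here (10) gives $D_r=-i\,((r+1)i-1)\ne0$, and Lemma 7 applies.

If it is $(\theta,1)$, then $L_2=-(n+1)\ne0$, and we need only pairs with $A_{i,j}\ne0$. For $\theta>0$, Lemma 5(iii) supplies them.

For $\theta<0$, put $\eta=1/(n+1)$ and $\eta'=1/(1-\theta)$. Both lie in $(0,1)$. For a large prime $\ell'$, let $i$ be the least positive residue of $\eta$ modulo $\ell'$, and let $j=\ell'-i$. Then $i>\ell'/(n+1)$, so $j=O(i)$. By Lemma 5(ii), $A_{i,j}\neq0$ provided that, modulo some prime ideal above $\ell'$,
$$r(1-\theta)\not\equiv1\qquad\text{for }1\le r<j.\tag{11}$$

If $\theta$ is irrational, its minimal polynomial fails to split completely modulo infinitely many primes, by Chebotarev's theorem. For those primes, (11) holds at an ideal where $\theta\notin\mathbb F_{\ell'}$.

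If $\theta$ is rational, (11) holds when the least positive residues of $\eta$ and $\eta'$ have sum at least $\ell'$. Let $d$ be a common denominator of $\eta$ and $\eta'$.

- If $\eta+\eta'\ge1$, take $\ell'\equiv-1\pmod d$. The sum is $(\eta+\eta')(\ell'+1)$.
- If $\eta+\eta'\le1$, take $\ell'\equiv1\pmod d$. The sum is $(2-\eta-\eta')\ell'+\eta+\eta'$.

In both cases Dirichlet's theorem gives infinitely many suitable primes, and Lemma 7 applies.

**Case C: both columns terminate.** Take $k_{11}=k_{22}=1$, $k_{21}=-n$ and $k_{12}=-n'$, with $n,n'$ positive integers. We apply Lemma 6 with $i=j=1$. Then $A_{1,1}=\pm1$ and $\ell=\mu+\nu=p+q$.

Let $\ell\equiv1\pmod{(n+1)(n'+1)}$ be large. By Lemma 5(ii), $A_{\mu,\nu}\not\equiv0$ whenever
$$\frac{\ell-1}{n'+1}\le\mu\le\frac{n\ell+1}{n+1}.\tag{12}$$
Taking $s=0$ shows that $q/p$ is obstructed whenever $q$ lies in this range.

To reach larger $q$, note that
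$$d_r\equiv B\mu+(r-1)\delta\pmod \ell,\qquad B=2nn'+n+n',\quad\delta=n'-n.$$
We choose $\mu$ in (12) so that $d_r\not\equiv0$ for $0\le r<\nu$. If $\delta=0$, any such $\mu$ works.

If $\delta\ne0$, then $|\delta|\le nn'-1$ and $(n+1)(n'+1)<B$. The open interval $\big(\frac1{n'+1},\frac n{n+1}\big)$ has length $\frac{nn'-1}{(n+1)(n'+1)}$, which exceeds $|\delta|/B$. So it contains a number $h\delta/B$ with $h\in\mathbb Z$.

Choose $e\in\{2,\dots,B+1\}$ with $B\mid h\ell+e$, and set $\mu=\delta(h\ell+e)/B$. For large $\ell$ this satisfies (12), and $d_r\equiv\delta(e+r-1)\not\equiv0$ for $0\le r<\nu$.

Letting $s$ range over $0,\dots,\nu-1$ now covers every $q$ with $\mu\le q<\ell$. Hence the values $q/(p+q)$ at obstructed ratios are dense in $[\frac1{n'+1},1]$. Interchanging the oscillators gives density in $[0,\frac n{n+1}]$. These two intervals cover $[0,1]$.

This proves Proposition 4 and completes the proof of Theorem 2. ∎

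## 5. N-coupled MEE

We now prove Theorem 3. The first assertion follows by applying (7) to each block.

Conversely, suppose (2) is integrable for a non-meagre set of frequencies. By Lemma 3, (6) is solvable for all $\omega$ in some nonempty open set. Setting $x_l=v_l=0$ for any collection of indices defines an invariant subspace, and (6) restricts to it. By Proposition 4, every principal $2\times2$ submatrix of $K$ is special. This conclusion does not use mutuality.

For mutual $K$ and $j\neq l$, write $j\sim l$ if $k_{jl}\ne0$. The corresponding submatrix is not triangular, so $k_{jl}=k_{ll}\ne0$ and $k_{lj}=k_{jj}\ne0$. It remains to exclude the configuration $1\sim2$, $2\sim3$, $k_{31}=0$.

Choose $\omega$ in the open set with $\omega_1:\omega_2=p:q$ rational. Restrict to the subspace in which only oscillators 1 and 2 are excited. There $\dot G_3=k_{32}x_2$, so $x_2$ is the time derivative of an analytic function.

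These two oscillators are linearized by $(U_l,P_l)=e^{G}(x_l,v_l)$, with $G$ given by (7). In these variables,
$$x_2=\frac{U_2}{1-k_{11}P_1/\omega_1^2-k_{22}P_2/\omega_2^2}.$$
Keep only the linear modes $a$ and $b$, of weights $\omega_1$ and $-\omega_2$. Then $x_2$ is a nonzero multiple of $b/(1-\gamma_1a-\gamma_2b)$, with $\gamma_1\gamma_2\ne0$. The monomial $a^qb^p$ has weight zero, and its coefficient is
$$\binom{p+q-1}{q}\gamma_1^q\gamma_2^{p-1}\ne0.$$
A derivative along the linear flow contains no monomial of weight zero. This is a contradiction.

Thus the connected components of $\sim$ are complete graphs, and $k_{jl}=k_{ll}$ within each of them. This proves Theorem 3. ∎

## 6. Connection to uncoupled harmonic oscillators

Whenever (6) is solvable, put
$$U_j=x_je^{G_j},\qquad P_j=(\dot x_j+f_jx_j)e^{G_j}.\tag{13}$$
This is an analytic change of phase space variables near the origin. By (4), it gives $\dot U_j=P_j$ and $\dot P_j=-\omega_j^2U_j$. These are the canonical equations of
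$$\mathcal H=\tfrac12\sum_jI_j,\qquad I_j=e^{2G_j}\big[(\dot x_j+f_jx_j)^2+\omega_j^2x_j^2\big].$$

The $I_j$ are $N$ time-independent integrals in involution. The $N$ time-dependent integrals are the phases, already present in [2, 4],
$$\delta_j=\arg(\dot x_j+f_jx_j+\mathrm i\omega_jx_j)-\omega_jt.$$

Every small solution is the image, under the inverse of (13), of $U_j=(\sqrt{I_j}/\omega_j)\sin(\omega_jt+\delta_j)$ and $P_j=\dot U_j$. It is therefore quasiperiodic, with frequencies independent of the amplitudes. This completes the proof of Theorem 1. When $G_j$ is given by (7), the map (13) is the transformation of [2].

## 7. Conclusion

For almost all frequencies, the integrability found in [2] extends near equilibrium to every coupling matrix, and indeed to every odd analytic coupling. This part follows from reversibility and Bruno's theorem.

What distinguishes the coupling of [2] is that it needs no arithmetic condition. For any non-special $2\times2$ matrix, the system is integrable at almost every frequency ratio, including $\sqrt2$, but not at a topologically generic one. Direct sums of the system of [2] are the only mutual couplings that avoid this behaviour.

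Our results are local and concern analytic integrals. For $N\ge3$ with one-way couplings, Section 5 gives a necessary condition for integrability at all nonresonant frequencies, but not a classification. We have also not determined the exact arithmetic condition belonging to an individual matrix.

## Appendix A. The first resonant coefficients

We prove the four parts of Lemma 5.

**(i)** For $A_{1,j}$, remove $bE_2$ first. All remaining terms are linear in $a$, so their removal does not affect the coefficient of $ab^j$. That term is $\pm(\operatorname{ad}bE_2)^j(aE_1)/j!$, and (8) gives the formula. The second formula is symmetric.

**(ii)** The argument is modelled on the fact that the $\ell$th power of a derivation in characteristic $\ell$ is a derivation commuting with it [11]. For other uses of reduction modulo primes in local integrability, see [12].

Modulo $\ell=i+j$, the weights $(j,-i)$ equal $j\,(1,1)$, and $j^{1-\ell}\equiv1$. So all the $A_{i,j}$ with $i+j=\ell$ can be computed modulo $\ell$ from the single field $S_0+X$, where
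$$S_0=a\partial_a+b\partial_b,\qquad X=aE_1+bE_2.$$

Let $1\le i\le\ell-2$, and work modulo the monomials not dividing $a^{i+1}b^j$. Remove all terms of degree different from $\ell$. This transformation is defined over $\mathcal R$. It sends $S_0+X$ to $S_0+C$, where
$$C\equiv A_{i,j}Z_{a^ib^j}+A_{i+1,j-1}Z_{a^{i+1}b^{j-1}}.$$
It sends $X$ to a field $\tilde X=X+{}$higher terms.

From $[S_0+X,X]=X$ we get $[S_0+C,\tilde X]=\tilde X$. In degree $\ell+1$ this says $[C,X]\equiv0$. Write
$$\pi_r=rk_{21}-(r-1)k_{11},\qquad \pi_r'=rk_{12}-(r-1)k_{22}.$$
By (8), the relation $[C,X]\equiv0$ becomes
$$A_{i+1,j-1}\,\pi'_{j-1}\equiv-A_{i,j}\,\pi_i.$$

As $r$ runs through $1,\dots,\ell-2$, the residue $r^{-1}-1$ runs through $0,\dots,\ell-3$. Part (i) therefore gives $A_{1,\ell-1}\doteq\prod_{r=1}^{\ell-2}\pi'_r$. Induction on $i$ in the domain $\mathbb F_\ell[K]$ proves (ii).

**A recursion for (iii) and (iv).** Take $S=ja\partial_a-ib\partial_b$. Solve
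$$Sh_1=a\,e^{(Kh)_1},\qquad Sh_2=b\,e^{(Kh)_2},\qquad h(0)=0,\tag{A.1}$$
at all proper divisors of $a^ib^j$. Let $R=(R_1,R_2)$ be the coefficient of $a^ib^j$ on the right sides.

The substitution $(a,b)\mapsto(ae^{(Kh)_1},be^{(Kh)_2})$ leaves the first resonant term $a^ib^j(R_1E_1+R_2E_2)$. This term is unique, and $E_1,E_2$ are independent for generic $K$. Hence, as an identity of polynomials in $K$,
$$R=A_{i,j}\,(\chi_2,-\chi_1),\qquad\chi=\chi(a^ib^j).\tag{A.2}$$

**(iii)** Let $i=nj+1$. Put $W=e^{-h_1}$ and $y=(1-e^{-k_{22}h_2})/k_{22}$, taking limits if $k_{22}=0$. Then (A.1) becomes
$$SW=-a\,\varphi(y),\qquad Sy=b\,W^n,\qquad \varphi(y)=(1-k_{22}y)^{-k_{12}/k_{22}}.$$
All Taylor coefficients of $\varphi$ are positive.

By induction, the monomials $a^eb^f$ of $W$ satisfy $e\le nf+1$, and those of $y$ satisfy $e\le nf$. Write the parts where equality holds as $-a\tilde W(z)$ and $\tilde y(z)$, where $z=(-1)^{n+1}a^nb$ has weight $-1$. Their coefficients satisfy
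$$(j-f)\tilde W_f=[z^f]\varphi(\tilde y)\quad(0\le f<j),\qquad f\tilde y_f=[z^{f-1}]\tilde W^n\quad(1\le f\le j).$$
All these coefficients are therefore positive. Hence $R_1=\pm[z^j]\varphi(\tilde y)\ne0$, and (A.2) gives $A_{i,j}\neq0$.

**(iv)** The divisors in (A.1) are nonzero integers of absolute value at most $ij$. By induction, each coefficient of degree $d$ in $h$ becomes an algebraic integer when multiplied by $(d-1)!\,((ij)!)^d$. Comparison with the solution of $\phi=ze^{C_0\phi}$ bounds all conjugates of these coefficients by $C_1^d$. The constants depend only on $K$.

For large $i$ we have $Z_{a^ib^j}\ne0$, so $\chi\ne0$ and some component of $R$ is nonzero. Its product with $(i+j)!\,((ij)!)^{i+j}$ is an algebraic integer whose norm is $\exp O(i^4)$. This norm has $O(i^4)$ prime factors.

Let $\ell>ij+1$ be any other prime. At every prime ideal above $\ell$, that component of $R$ is a unit, while $A_{i,j}$ and $\chi$ are integral. By (A.2), $A_{i,j}$ is a unit. ∎
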